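\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\ot}{\otimes}
\newcommand{\Mn}{M_{\langle n\rangle}}
\newcommand{\Mnw}{M_{\langle n,n,w\rangle}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The border rank of matrix multiplication]
{A short proof of the $2n^2-\log_2(n)-1$ lower bound for the border rank
of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
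Landsberg and Micha{\l}ek proved that the $n\times n$ matrix multiplication
tensor has border rank at least $2n^2-\lceil\log_2(n)\rceil-1$. We give a short,
self-contained proof of their theorem in its general form for $\Mnw$.
Instead of putting a space of matrices in normal form, we estimate its Koszul
flattenings directly, by deleting rows and columns.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Mat_{a\times b}$ for the space of complex $a\times b$ matrices.
Multiplication of a $u\times v$ matrix by a $v\times w$ matrix is encoded by
the tensor
\[
M_{\langle u,v,w\rangle}=\sum_{i,j,k}x^i_j\ot y^j_k\ot z^k_i
\ \in\ \BC^{uv}\ot\BC^{vw}\ot\BC^{wu},
\]
and $\Mn$ stands for $M_{\langle n,n,n\rangle}$. A tensor has \emph{rank} at
most $r$ if it is a sum of $r$ tensors of the form $x\ot y\ot z$. Its
\emph{border rank}, denoted $\ur$, is at most $r$ if it is a limit of such sums.

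The growth of $\ur(\Mn)$ determines the exponent of matrix multiplication.
Strassen \cite{Str} proved the lower bound $\frac32n^2$, and Lickteig \cite{Lic}
added a linear term. Landsberg and Ottaviani \cite{LO} reached $2n^2-n$ with
Koszul flattenings. By combining these with the border substitution method,
Landsberg and Micha{\l}ek obtained first $2n^2-n+1$ \cite{LMgeom}, and then the
following result \cite[Theorem 1.1]{LM}, which to our knowledge is still the
best available for large $n$.

\begin{theorem}[Landsberg--Micha{\l}ek]\label{main}
Let $w\geq1$ and $0\leq m<n$. Then
\[
\ur(\Mnw)\geq 2nw-w+m-
\left\lfloor\frac{w\binom{n-1+m}{m-1}}{\binom{2n-2}{n-1}}\right\rfloor .
\]
In particular, $\ur(\Mn)\geq 2n^2-\lceil\log_2(n)\rceil-1$.
\end{theorem}

Here $\binom{n-1+m}{m-1}=\binom{n+m-1}{n}$, which is zero for $m=0$. That case
is the bound of \cite{LO}, and it is reproved along with the others.

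Border substitution gains $m$ at the price of restricting the first factor to an
unknown space $H\subset\Mat_{n\times n}$ of codimension $m$. The difficulty is to
bound the kernel of a Koszul flattening of $H$. In \cite{LM} this takes three
steps. Borel subgroups are used to degenerate $H$ to the space of matrices
vanishing on a Young diagram. The flattening is then specialized to Hankel
matrices and made triangular by an ordering of the bases taken from
\cite{LMgeom}. Finally, the number of zeros on the diagonal is maximized over all
Young diagrams, which requires two nested inductions and a case analysis.

We replace all three steps by one induction on the number of columns, applied
to $H$ as it is. The kernel obeys a form of Pascal's rule (Lemma \ref{pascal}),
and the binomial coefficient in the theorem comes out of a telescoping sum. The
proof uses only linear algebra and the compactness of the Grassmannian.

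\subsection{Attribution}
The theorem, and the plan of following substitution by a Koszul flattening, are
from \cite{LM}. Border substitution is due to Bl\"aser and Lysikov \cite{BL} and
to Landsberg and Micha{\l}ek \cite{LMab,LMgeom}; see \cite{AFT} for the version
for rank. Part 1 below is the usual proof of it, as given for example in
\cite{Lov}, merged with the rank estimate of \cite{LO}. Splitting one vector off
an exterior algebra, as in Lemma \ref{pascal}, is a standard way to put Koszul
matrices in block form; see \cite[\S4]{DM}. Lovitz \cite{Lov} estimates Koszul
flattenings on arbitrary subspaces for a different tensor, and gives a short
argument that covers the case $m=0$. The contribution of this note is the
deletion inequality of Lemma \ref{pascal} and the induction in Part 2.

\section{Preliminaries}

We regard a tensor as a linear map from the dual of its first factor to a space
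of matrices. It has rank at most $r$ exactly when it can be written as
$X\mapsto\sum_{s=1}^r\alpha_s(X)Z_s$, with linear forms $\alpha_s$ and matrices
$Z_s$ of rank at most one. From this point of view $\Mnw$ is the map
\[
\Mat_{n\times n}\to\Mat_{nw\times nw},\qquad X\mapsto X^{\oplus w},
\]
where $X^{\oplus w}$ is block diagonal with $w$ blocks equal to $X$.

Let $F$ be a vector space. An element $X=(x_{ij})$ of $F\ot\Mat_{a\times b}$ is a
matrix with entries in $F$. Its $p$-th \emph{Koszul flattening} \cite{LO} is
multiplication by $X$ over the exterior algebra:
\[
X^{\wedge p}:(\Lambda^pF)^b\to(\Lambda^{p+1}F)^a,\qquad
\xi\mapsto X\wedge\xi:=\Big(\sum_{j}x_{ij}\wedge\xi_j\Big)_{1\leq i\leq a}.
\]
It depends linearly on $X$. For $0\neq f\in F$, the map
$f\wedge{}:\Lambda^pF\to\Lambda^{p+1}F$ has rank $\binom{\dim F-1}{p}$. Hence,
for every $f\in F$ and every matrix $Z$ of rank at most one,
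\begin{equation}\label{rankone}
\rank\,(f\ot Z)^{\wedge p}\leq\binom{\dim F-1}{p}.
\end{equation}

\begin{definition}
Let $H\subset\Mat_{a\times b}$ be a linear subspace, and let $\dim F=a+b-1$. Set
\[
\kappa(H):=\min_{X\in F\ot H}\ \dim\ker X^{\wedge(a-1)} .
\]
If $a=0$ or $b=0$, set $\kappa(H):=0$.
\end{definition}

The minimum is attained on a nonempty Zariski open subset of $F\ot H$. Invertible
row and column operations on $H$ do not change $\kappa(H)$. Let $E_{ij}$ denote
the matrix with a $1$ in position $(i,j)$ and zeros elsewhere.

\begin{lemma}\label{pascal}
Let $H\subset\Mat_{a\times b}$ with $a,b\geq1$. Let $H'$ be obtained by deleting
the last row of every matrix in $H$, and $H''$ by deleting the first column. Then
\[
\kappa(H)\leq\kappa(H')+\kappa(H'')+
\begin{cases}
0&\text{if }E_{a1}\in H,\\[2pt]
\binom{a+b-2}{a-1}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
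Write $F=\BC e\oplus F_0$, so that $\dim F_0=a+b-2$. Take a general
$Y\in F_0\ot H$. The matrices $Y'$ and $Y''$ obtained by deleting its last row and
its first column are general in $F_0\ot H'$ and $F_0\ot H''$, so they attain
$\kappa(H')$ and $\kappa(H'')$. Put $\epsilon=1$ if $E_{a1}\in H$ and
$\epsilon=0$ otherwise, and let
\[
X=Y+\epsilon\,e\ot E_{a1}\in F\ot H .
\]
Write $\xi\in(\Lambda^{a-1}F)^b$ as $\xi=\eta+e\wedge\zeta$, with
$\eta\in(\Lambda^{a-1}F_0)^b$ and $\zeta\in(\Lambda^{a-2}F_0)^b$, where
$\Lambda^{-1}F_0=0$. The equation $X\wedge\xi=0$ becomes
\[
Y\wedge\eta=0,\qquad Y\wedge\zeta=(0,\dots,0,\epsilon\eta_1)^{T}.
\]
We count its solutions in three stages.
\begin{itemize}
\item Every solution has $Y'\wedge\zeta=0$, so $\zeta$ lies in a space of
dimension $\kappa(H')$.
\item A solution with $\zeta=0$ has $\epsilon\eta_1=0$, so
$\eta_1\in\Lambda^{a-1}F_0$ lies in a space of dimension
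$(1-\epsilon)\binom{a+b-2}{a-1}$.
\item A solution with $\zeta=0$ and $\eta_1=0$ has
$Y''\wedge(\eta_2,\dots,\eta_b)^T=0$, so it lies in a space of dimension
$\kappa(H'')$.
\end{itemize}
The dimension of $\ker X^{\wedge(a-1)}$ is at most the sum of these three numbers.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $D=\binom{2n-2}{n-1}$. We begin by deducing the second assertion from the
first. Take $w=n$, $c=\lceil\log_2(n)\rceil$ and $m=n-1-c\geq0$. The number
$\binom{n+k-1}{n}$ is less than $D$ for $k=n-1$. When $k\geq 1$ is lowered by
one, it is multiplied by $\frac{k-1}{n+k-1}$, which is at most $\frac12$ for
$k<n$. Thus $n\binom{n+m-1}{n}<n2^{-c}D\leq D$. The floor in the theorem is zero,
and the bound reads $2n^2-c-1$.

The first assertion is proved in two parts. Let $r=\ur(\Mnw)$. In Part 1 we find
a subspace $H\subset\Mat_{n\times n}$ of codimension $m$ such that
\begin{equation}\label{part1}
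r\geq(2n-1)w+m-\frac{w\,\kappa(H)}{D}.
\end{equation}
In Part 2 we show that every subspace of codimension $m$ satisfies
\begin{equation}\label{part2}
\kappa(H)\leq\binom{n+m-1}{n}.
\end{equation}
Since $r$ is an integer, the theorem follows.

\bigskip

\noindent{\bf Part 1)}
Write $\Mnw$ as the limit of a sequence of maps
\[
T_\nu(X)=\sum_{s=1}^r\alpha_{\nu,s}(X)Z_{\nu,s},\qquad \rank Z_{\nu,s}\leq1 .
\]
The limit is injective, hence so is $T_\nu$ for large $\nu$, and therefore
$r\geq n^2>m$. Choose a subspace $H_\nu\subset\Mat_{n\times n}$ of codimension
$m$ on which $\alpha_{\nu,1},\dots,\alpha_{\nu,m}$ vanish. The Grassmannian is
compact, so we may assume that $H_\nu$ converges to a subspace $H$ of
codimension $m$.

Let $\dim F=2n-1$. Choose $X\in F\ot H$ attaining $\kappa(H)$, and choose
$X_\nu\in F\ot H_\nu$ converging to $X$. The matrix
$(\mathrm{Id}_F\ot T_\nu)(X_\nu)$ is a sum of $r-m$ terms of the form
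$f\ot Z_{\nu,s}$. By \eqref{rankone}, its $(n-1)$-st Koszul flattening has rank
at most $(r-m)D$. The same then holds for the limit $X^{\oplus w}$, whose
flattening is the direct sum of $w$ copies of $X^{\wedge(n-1)}$. The source of
$X^{\wedge(n-1)}$ has dimension $n\binom{2n-1}{n-1}=(2n-1)D$, so
\[
w\big((2n-1)D-\kappa(H)\big)\leq(r-m)D .
\]
This is \eqref{part1}.

\bigskip

\noindent{\bf Part 2)}
The induction keeps track of one number besides the codimension. For a subspace
$H\subset\Mat_{a\times b}$, let $C_j\subset\BC^a$ consist of the $j$-th columns of
those matrices in $H$ whose other columns are zero. Set
\[
d(H):=\max_j\ \codim C_j ,
\]
with $d(H):=0$ if $b=0$. For $0\leq i\leq n$ define
\[
P_i(m,d):=\frac1{n!}\prod_{t=0}^{i-1}(m+t)\prod_{t=i}^{n-1}(d+t).
\]
These polynomials are nonnegative and nondecreasing in $m,d\geq0$. They pass from
$P_0=\binom{n+d-1}{n}$ to $P_n=\binom{n+m-1}{n}$ by changing one factor at a time.
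So \eqref{part2} is the case $a=b=n$ of the following statement, in which $m$ is
arbitrary.

\begin{proposition}\label{key}
Let $1\leq a\leq n$ and $0\leq b\leq n$. If $H\subset\Mat_{a\times b}$ has
codimension $m$ and $d(H)=d$, then $\kappa(H)\leq P_a(m,d)$.
\end{proposition}

\begin{proof}
We use induction on $b$; for $b=0$ there is nothing to prove. Permute the columns
so that $\codim C_1=d$, and apply row operations so that $E_{i1}\in H$ for
$d<i\leq a$. This changes none of $m$, $d$, $\kappa(H)$.

Let $H_i$ be obtained from $H$ by keeping the top $i$ rows, and let $H_i''$ be
obtained from $H_i$ by deleting the first column. Apply Lemma \ref{pascal} to
$H_1,\dots,H_a=H$ and add the results. The binomial term is needed only for
$i\leq d$, so
\begin{equation}\label{sum}
\kappa(H)\leq\sum_{i=1}^d\binom{i+b-2}{i-1}+\sum_{i=1}^a\kappa(H_i'').
\end{equation}
Since $b\leq n$, the first sum is at most
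$\sum_{i=1}^d\binom{i+n-2}{i-1}=\binom{n+d-1}{n}=P_0(m,d)$.

We turn to the second sum. The map $H\to H_a''$ has kernel isomorphic to $C_1$,
of dimension $a-d$, so $H_a''$ has codimension $m-d$. Deleting rows or columns
is a surjective linear map, so it increases neither the codimension of a space
nor that of any remaining $C_j$. Hence $\codim H_i''\leq m-d$ and
$d(H_i'')\leq d$. By induction and monotonicity,
\begin{align*}
\kappa(H_i'')\leq P_i(m-d,d)
&=\frac{m-d}{n!}\prod_{t=1}^{i-1}(m-d+t)\prod_{t=i}^{n-1}(d+t)\\
&\leq\frac{m-d}{n!}\prod_{t=1}^{i-1}(m-1+t)\prod_{t=i}^{n-1}(d+t)\\
&=P_i(m,d)-P_{i-1}(m,d).
\end{align*}
The inequality in the second line is clear if $d\geq1$. If $d=0$, then $H$
contains every $E_{ij}$, so $m=0$ and both sides vanish. The right-hand side of
\eqref{sum} is therefore at most
\[
P_0(m,d)+\sum_{i=1}^a\big(P_i(m,d)-P_{i-1}(m,d)\big)=P_a(m,d).\qedhere
\]
\end{proof}

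This proves \eqref{part2}, and with it Theorem \ref{main}.

\section{The scope of the argument}

No estimate for $\kappa(H)$ in terms of the codimension alone can improve on
\eqref{part2} in the range of the theorem.

\begin{example}
Let $1\leq m<n$, and let $H$ consist of the $n\times n$ matrices whose first column
begins with $m$ zeros. For any $X\in F\ot H$, the entries of the first column lie
in the span of independent vectors $f_1,\dots,f_{n-m}\in F$. The vectors
\[
(f_1\wedge\dots\wedge f_{n-m}\wedge\omega,\,0,\dots,0)^T,
\qquad\omega\in\Lambda^{m-1}F,
\]
belong to $\ker X^{\wedge(n-1)}$ and form a space of dimension
$\binom{n+m-1}{m-1}$. So equality holds in \eqref{part2}.
\end{example}

\begin{remark}
The first matrix need not be square. Let $1\leq v\leq n$ and $0\leq m<n$. Part 1
applies to $M_{\langle n,v,w\rangle}$ with $\dim F=n+v-1$ and
$D=\binom{n+v-2}{n-1}$. In this case $r\geq nv>m$, and the source of
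$X^{\wedge(n-1)}$ has dimension $(n+v-1)D$. Proposition \ref{key} with $a=n$ and
$b=v$ then gives
\[
\ur(M_{\langle n,v,w\rangle})\geq(n+v-1)w+m-
\left\lfloor\frac{w\binom{n+m-1}{n}}{\binom{n+v-2}{n-1}}\right\rfloor .
\]
\end{remark}

\end{document}
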